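\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title[Quantum ergodicity and frame flows]{A short proof of quantum ergodicity
for Dirac and Hodge eigensections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobson and Strohmaier showed that ergodicity of the frame flow implies quantum
ergodicity for the Dirac operator and for coclosed eigenforms. We give a short
proof which needs neither Egorov's theorem, nor Weyl asymptotics, nor operator
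algebras, nor the representation theory of the spin group. The mean size of the
diagonal matrix elements is a seminorm on symbols. We bound it by the $L^2$-norm
and find its null space by taking an orthogonal complement. For forms we also
re-examine how many vectors the frames have to contain.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a closed Riemannian manifold of dimension $n$, and let $dL$ be the
Liouville probability measure on its unit cotangent bundle $T_1^*X$. Write $\Psi^m$
for the classical pseudodifferential operators of order $m$, and $\sigma_A$ for the
principal symbol of $A$. An orthonormal sequence $\phi_j$ is called \emph{quantum
ergodic with limit $\omega$} if
\begin{gather}\label{qe}
 \lim_{N\to\infty}\frac1N\sum_{j\le N}
 |\langle\phi_j,A\phi_j\rangle-\omega(\sigma_A)|=0
 \quad\text{for all }A\in\Psi^0,
\end{gather}
and if $\langle\phi_j,A\phi_j\rangle\to\omega(\sigma_A)$ for all $A\in\Psi^0$ along
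one subsequence of density one. When the geodesic flow is ergodic, every eigenbasis
of the scalar Laplacian has this property, with $\omega(a)=\int a\,dL$
\cite{Shn74,Zel87,CV85}.

For spinors and forms the relevant dynamics is the frame flow, recalled in
section~\ref{sec:frames}. The following is the main theorem of Jakobson and
Strohmaier \cite[Theorem 1.1]{JS07}, and our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:dirac}
Let $X$ be a closed Riemannian spin manifold of dimension $n\ge3$ with ergodic frame
flow. Let $\phi_j$ be an orthonormal eigenbasis of the positive $(+)$ or negative
$(-)$ spectral subspace of the Dirac operator $D$, ordered by the absolute value of
the eigenvalues. Then $\phi_j$ is quantum ergodic with limit
\begin{gather*}
 \omega(a)=2^{-[n/2]}\int_{T_1^*X}\tr\big((1\pm\gamma(\xi))\,a(\xi)\big)\,dL(\xi),
\end{gather*}
where $\gamma(\xi)=\sigma_D(\xi)$ is Clifford multiplication.
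\end{theorem}

The same method treats the Hodge Laplacian $\Delta_p$ on complex $p$-forms. Let
$\iota(\xi)$ denote interior multiplication, and let $Q(\xi)=\iota(\xi)\iota(\xi)^*$
be the projection onto $\Lambda^p_\C\xi^\perp$.

\begin{theorem}\label{thm:forms}
Let $X$ be closed and oriented, $n\ge3$, $0<p<n$ and $2p\ne n-1$. Put
$q=\min(p,n-1-p)$, and assume one of the following.
\begin{itemize}
\item[(a)] The $(2q+1)$-frame flow is ergodic.
\item[(b)] The $2\min(p,n-p)$-frame flow is ergodic, and $(p,n)$ is neither
$(2,9)$ nor of the form $(1,\text{odd})$.
\end{itemize}
Then every orthonormal basis of $\ker\delta$ consisting of eigenforms of $\Delta_p$,
ordered by eigenvalue, is quantum ergodic with limit
\begin{gather*}
 \omega(a)=\binom{n-1}{p}^{-1}\int_{T_1^*X}\tr\big(Q(\xi)a(\xi)\big)\,dL(\xi).
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:middle}
Let $X$ be closed and oriented, of dimension $n=2p+1\ge3$, with ergodic
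$(n-1)$-frame flow. Let $\phi_j$ be an orthonormal eigenbasis of the positive or
negative spectral subspace of $T=\I^{p+1}\delta*$ on $p$-forms, ordered by the
absolute value of the eigenvalues. Then $\phi_j$ is quantum ergodic with limit
\begin{gather*}
 \omega(a)=\binom{2p}{p}^{-1}\int_{T_1^*X}
 \tr\big((1\pm\I^p\iota(\xi)*)\,Q(\xi)a(\xi)\big)\,dL(\xi).
\end{gather*}
\end{theorem}

Theorem~\ref{thm:middle} is Theorem 1.3 of \cite{JS07}. Theorem 1.2 of \cite{JS07}
is part (b) above without the two exclusions. For $p\ge n/2$, part (a) asks for one
vector fewer than \cite{JS07}. In the two excluded cases it asks for one vector more,
so there we do not obtain the statement as printed. The remark ending
section~\ref{sec:hodge} points out a gap in the original argument which affects these
cases. An ergodic full frame flow suffices in every degree.

\subsection{Discussion}

The proof in \cite{JS07} was streamlined in \cite{JSZ08} and \cite{Str11}, which give
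the shortest version we know of. Related results are in \cite{BoG04,BO06}. That proof
rests on four tools, and each is replaced here by something elementary.
\begin{itemize}
\item[1)] Egorov's theorem for $e^{\I t\sqrt\Delta}$ on a vector bundle is replaced
by one commutator with the differential operator $\Delta$, computed at one point
(Lemma~\ref{lem:null}).
\item[2)] The local Weyl law, obtained from heat trace asymptotics and Karamata's
theorem, is replaced by two inequalities with unspecified constants, which we prove
from Plancherel's formula (section~\ref{sec:bound}).
\item[3)] The theory of ergodic states on noncommutative $C^*$-algebras \cite{Zel96}
and the mean ergodic theorem are replaced by the identity $\overline K=K^{\perp\perp}$
(Theorem~\ref{thm:crit}).
\item[4)] The irreducibility of the spin and exterior representations in dimension
$n-1$ is replaced by reversing two vectors of a frame.
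\end{itemize}
The reason why 2) is possible is that the limit $\omega$ need not be computed in
advance. It comes out of the orthogonal decomposition in 3).

Several of the individual ideas are known. Commutators are the usual way to prove
invariance of defect measures \cite{Ger91}. Colin de Verdi\`ere, Hillairet and
Tr\'elat \cite{CHT18} observed that such an infinitesimal form of Egorov's theorem
suffices for quantum ergodicity, and they use it together with a microlocal Weyl law.
The splitting into coboundaries and invariant vectors comes from F.~Riesz's proof of
the mean ergodic theorem. Our two inequalities adapt Kr\"oger's averaging over plane
waves \cite{Kro92} and the classical Sobolev bound for the spectral function
\cite[\S17.5]{Hor85}. Reading an invariant symbol as a function on the frame bundle
is done in \cite{JSZ08,Str11}.

\section{Frame flows}\label{sec:frames}

Let $FX$ be the bundle of oriented orthonormal frames $e=(e_1,\dots,e_n)$ of $T^*X$.
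It fibres over $T_1^*X$ by $e\mapsto e_1$. The frame flow moves $e_1$ by the geodesic
flow $G^t$ and the other vectors by parallel transport. It preserves the probability
measure formed from $dL$ and the Haar measure on the fibres. Keeping only $k$
vectors, $e_1$ among them, gives a factor, the $k$-frame flow on $F_kX$. For $k=n-1$
and $k=n$ this is the frame flow itself. Ergodicity means that invariant
$L^2$-functions are constant. The frame flow is ergodic, for instance, in negative
curvature when $n$ is odd and $n\neq7$ \cite{BrG80}. See \cite[\S2]{JS07} for more
examples.

Put $Z=\{2,\dots,n\}$. For distinct $i,j\in Z$, the \emph{flip} which reverses $e_i$
and $e_j$ is a measure preserving map of $FX$ that fixes $e_1$. Thus a function which
is constant almost everywhere and odd under a flip is zero.

\section{Estimates for operators on vector bundles}

Let $E\to X$ be a hermitian bundle with a metric connection $\nabla$, and let
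$\Delta=\nabla^*\nabla+W\ge0$ with $W$ a smooth selfadjoint endomorphism. Let
$\Pi\in\Psi^0$ be an orthogonal projection in $L^2(X;E)$ whose principal symbol $P$
is not identically zero. Suppose that $\phi_j$ is an orthonormal basis of $\Ran\Pi$
with $\Delta\phi_j=\lambda_j\phi_j$ and $\lambda_j\nearrow\infty$.

We use the basic symbol calculus \cite[\S18.1]{Hor85}: principal symbols respect
products and adjoints, operators in $\Psi^{-1}$ are compact, and for scalar operators
$\I[A,B]$ has principal symbol $\{\sigma_A,\sigma_B\}$. If $A\in\Psi^0$ and $s$ is a
smooth section supported in a chart, then
\begin{gather}\label{wave}
 \|A(e^{\I x\cdot\eta}s)-e^{\I x\cdot\eta}\sigma_A(x,\eta)s\|\to0
 \quad\text{as }|\eta|\to\infty .
\end{gather}
We also use the elliptic estimate $\|u\|_{H^{2n}}\le C(\|\Delta^nu\|+\|u\|)$.

Let $\cS$ be the space of smooth sections of the pull-back of $\End E$ to $T_1^*X$,
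and let $\cL$ be its completion for the inner product $(a,b)=\int\tr(a^*b)\,dL$. If
$U_t(\xi)$ is parallel transport along the geodesic from $\xi$ to $G^t\xi$, then
\begin{gather*}
 (\beta_ta)(\xi)=U_t(\xi)^{-1}a(G^t\xi)\,U_t(\xi)
\end{gather*}
defines a unitary group on $\cL$ which preserves $\cS$. For $b\in\cS$ we write
$\dot b=\frac{d}{dt}\beta_tb\,|_{t=0}$. For $a\in\cS$ set
\begin{gather*}
 V(a)=\limsup_{N\to\infty}\frac1N\sum_{j\le N}|\langle\phi_j,A\phi_j\rangle|,
 \qquad A\in\Psi^0,\quad\sigma_A=a .
\end{gather*}
The choice of $A$ is irrelevant, since a compact operator maps $\phi_j$ to a null
sequence. Clearly $V$ is a seminorm on $\cS$.

\subsection{Symbols on which $V$ vanishes}

\begin{lem}\label{lem:null}
For all $b\in\cS$ we have $V(b-PbP)=0$ and $V(\dot b)=0$.
\end{lem}

\begin{proof}
If $B\in\Psi^0$ has symbol $b$, then $B-\Pi B\Pi$ has symbol $b-PbP$, and its
diagonal matrix elements are zero. This is the first claim.

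Now take $B\in\Psi^{-1}$ with principal symbol equal to $b$ on $T_1^*X$. Since
$\langle\phi_j,[\Delta,B]\phi_j\rangle=0$, it is enough to see that $\I[\Delta,B]$
has order $0$ and symbol $2\dot b$. Fix $x_0\in X$ and a local frame of $E$ whose
connection form vanishes at $x_0$. In this frame
\begin{gather*}
 \Delta=\Delta_0+\sum_kc_k(x)\partial_k+c(x),\qquad c_k(x_0)=0,
\end{gather*}
where $\Delta_0$ is the scalar Laplacian acting on each component. The commutator of
$B$ with the lower order terms has order $0$, and its symbol
$[\I\sum c_k\xi_k,b]$ vanishes over $x_0$. The operator $\I[\Delta_0,B]$ is a matrix
of scalar commutators, so it has order $0$ and symbol $\{|\xi|^2,b\}$. On $T_1^*X$
this is twice the entrywise derivative of $b$ along the geodesic flow. Over $x_0$
that derivative equals $\dot b$.
\end{proof}

\subsection{The $L^2$-bound}\label{sec:bound}

In this subsection $c$, $C$, $C'$ are positive constants independent of $N$, $R$
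and $a$.

\begin{lem}\label{lem:count}
For large $N$ we have $\lambda_N^{n/2}\le CN$.
\end{lem}

\begin{proof}
Choose a smooth section $s$, supported in a chart, with $P(x,\eta)s(x)\not\equiv0$,
and put $u_\eta=e^{\I x\cdot\eta}s$. Expanding $\Pi u_\eta$ in the basis $\phi_j$ and
using $\Delta\ge0$ gives
\begin{gather*}
 \|\Pi u_\eta\|^2\le\sum_{j\le N}|\langle u_\eta,\phi_j\rangle|^2
 +\lambda_N^{-1}\langle u_\eta,\Delta u_\eta\rangle .
\end{gather*}
Integrate over $|\eta|\le R$, with $R$ large. By \eqref{wave} the left side gives at
least $cR^n$. By Plancherel's formula each term of the sum gives at most $C$.
Finally, $\langle u_\eta,\Delta u_\eta\rangle=O(1+|\eta|^2)$. Hence
\begin{gather*}
 cR^n\le CN+C'R^{n+2}/\lambda_N ,
\end{gather*}
and the choice $R^2=c\lambda_N/(2C')$ proves the lemma.
\end{proof}

\begin{pro}\label{pro:bound}
For all $a\in\cS$ we have $V(a)\le C\|a\|_\cL$.
\end{pro}

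\begin{proof}
By a fixed partition of unity we may assume that $a$ is supported over a fixed
compact subset of a chart in which $E$ is unitarily trivialized. Let $\chi$ be a
cutoff in the chart equal to $1$ on that subset. Extend $a$ homogeneously of degree
$0$ and quantize it by
\begin{gather*}
 Au(x)=(2\pi)^{-n}\int e^{\I x\cdot\eta}\,\psi(\eta)\,a(x,\eta)\,
 \widehat{\chi u}(\eta)\,d\eta ,
\end{gather*}
where $0\le\psi\le1$ is smooth, vanishes near $0$, and equals $1$ for large $|\eta|$.

Let $N$ be large, $R=\lambda_N^{1/2}$, and let $u$ be a unit vector in the span of
$\phi_1,\dots,\phi_N$. The elliptic estimate gives $\|u\|_{H^{2n}}\le CR^{2n}$, and so
$\int(1+|\eta/R|^{4n})|\widehat{\chi u}|^2\,d\eta\le C$. By Cauchy--Schwarz,
\begin{gather*}
 |Au(x)|^2\le C\int\frac{|a(x,\eta)|^2}{1+|\eta/R|^{4n}}\,d\eta
 =C'R^n\int_{S^{n-1}}|a(x,\theta)|^2\,d\theta .
\end{gather*}
A linear form $\ell$ on this span has squared norm $\sum_{j\le N}|\ell(\phi_j)|^2$.
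Applying this to each component of $u\mapsto Au(x)$, we get the same bound for
$\sum_{j\le N}|A\phi_j(x)|^2$, up to the factor $\operatorname{rk}E$. Integration in
$x$ and Lemma~\ref{lem:count} now yield
\begin{gather*}
 \sum_{j\le N}\|A\phi_j\|^2\le CR^n\|a\|_\cL^2\le C'N\|a\|_\cL^2 .
\end{gather*}
Since $|\langle\phi_j,A\phi_j\rangle|\le\|A\phi_j\|$, one more application of
Cauchy--Schwarz finishes the proof.
\end{proof}

A reader who prefers to quote the local Weyl law, as the earlier proofs do, may skip
this subsection, since Proposition~\ref{pro:bound} follows from that law applied to
$\Pi A^*A\Pi$.

\subsection{A criterion for quantum ergodicity}

\begin{theorem}\label{thm:crit}
Suppose that every $\beta_t$-invariant $w\in\cL$ with $w=PwP$ lies in $\C P$. Then
$\phi_j$ is quantum ergodic with limit $\omega(a)=(P,a)/(P,P)$.
\end{theorem}

\begin{proof}
Let $K\subset\cS$ be the span of all $b-PbP$ and all $\dot b$, and let $w\in\cL$ be
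orthogonal to $K$. For every $b\in\cS$,
\begin{gather*}
 (w-PwP,b)=(w,b-PbP)=0,\qquad
 \frac{d}{dt}(w,\beta_tb)=\big(w,(\beta_tb)^{\textstyle\cdot}\big)=0 .
\end{gather*}
So $w=PwP$ and $w$ is invariant. Thus $K^\perp\subset\C P$, that is,
$\overline K\supset P^\perp$. By Lemma~\ref{lem:null} and
Proposition~\ref{pro:bound}, $V$ vanishes on $\cS\cap\overline K$. For any $a\in\cS$
the symbol $a-\omega(a)1$ is orthogonal to $P$, because $(P,1)=(P,P)$. Hence
$V(a-\omega(a)1)=0$, which is \eqref{qe}. The subsequence is extracted in the usual
way in Appendix~\ref{app}.
\end{proof}

In the applications we need to know that $\Pi$ is pseudodifferential. For this, and
only for this, we use Seeley's theorem \cite{See67}: the operator $\Delta^{-1/2}$,
taken to be zero on $\ker\Delta$, lies in $\Psi^{-1}$ and has principal symbol
$|\xi|^{-1}$.

\section{The Dirac operator}

Let $E=S$ be the spinor bundle and $\Delta=D^2$, which has the required form by the
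Lichnerowicz formula. We recall from \cite{LM89} that Clifford multiplication is
parallel, and that the operators $\gamma(\xi)$, $\xi\in T_x^*X$, generate the algebra
$\End S_x$. In our normalization they are selfadjoint with $\gamma(\xi)^2=|\xi|^2$.

Up to a smoothing operator supported on $\ker D$, the spectral projection in
Theorem~\ref{thm:dirac} is $\Pi=\frac12(1\pm D\Delta^{-1/2})$. Its symbol
$P=\frac12(1\pm\gamma(\xi))$ is $\beta_t$-invariant and has rank $2^{[n/2]-1}$. So
$(P,a)/(P,P)$ is the limit stated in the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
We check the hypothesis of Theorem~\ref{thm:crit}. Let $w=PwP$ be invariant, and
note that $w\gamma(\xi)=\pm w$. For a frame $e$ and $I\subset Z$, let $\gamma_I$ be
the product of the $\gamma(e_i)$, $i\in I$, in increasing order. The functions
\begin{gather*}
 f_I(e)=\tr\big(w(e_1)\gamma_I\big)
\end{gather*}
are invariant under the frame flow, and hence constant. After subtracting a multiple
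of $P$ from $w$ we have $f_\emptyset=0$.

If $\emptyset\ne I\ne Z$, flip one vector with index in $I$ and one with index in
$Z\setminus I$. This changes the sign of $f_I$, so $f_I=0$.

If $n$ is even, $\gamma_Z$ anticommutes with $\gamma(e_1)$, so $P\gamma_ZP=0$ and
$f_Z=0$. If $n$ is odd, $\gamma(e_1)\gamma_Z$ commutes with every $\gamma(e_i)$ and
is therefore a scalar. Then $f_Z$ is a multiple of $f_\emptyset$, and again $f_Z=0$.

It follows that $\tr(wM)=0$ for all the matrices $M=\gamma_I$ and
$M=\gamma(e_1)\gamma_I$. These span $\End S_x$, so $w=0$.
\end{proof}

\section{The Hodge Laplacian}\label{sec:hodge}

Let $E=\Lambda^p_\C T^*X$ and $\Delta=\Delta_p$, which has the required form by the
Weitzenb\"ock formula. In Theorem~\ref{thm:forms} we take
$\Pi=1-d\delta\Delta^{-1}$. Its symbol is $P=Q$, of rank $\binom{n-1}{p}$.

In Theorem~\ref{thm:middle} the operator $T$ is selfadjoint, commutes with $\Delta$,
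and satisfies $T^2=\delta d$. Its symbol $\tau(\xi)=\I^p\iota(\xi)*$ therefore
satisfies $\tau^2=Q$. We take
\begin{gather*}
 \Pi=\tfrac12\big(T^2\Delta^{-1}\pm T\Delta^{-1/2}\big),\qquad
 P=\tfrac12(Q\pm\tau)=\tfrac12(1\pm\tau)Q .
\end{gather*}
For a frame $e$ and $I\subset Z$, let $e_I$ be the ordered wedge product of the
$e_i$, $i\in I$. The $e_I$ with $|I|=p$ form an orthonormal basis of $\Ran Q(e_1)$.
The form $\tau e_I$ is a nonzero constant multiple of $e_{Z\setminus I}$. So $\tau$
is traceless and $P$ has rank $\frac12\binom{2p}{p}$.

In both cases $P$ is invariant and $(P,a)/(P,P)$ is the stated limit. By
Theorem~\ref{thm:crit} it remains to show that an invariant $w=PwP$ lies in $\C P$.
Such a $w$ is determined by its entries
\begin{gather*}
 w_{IJ}(e)=\langle e_I,w(e_1)e_J\rangle,\qquad I,J\subset Z,\quad|I|=|J|=p,
\end{gather*}
and these are invariant under the frame flow.

\begin{proof}[Proof of Theorems~\ref{thm:forms}(a) and~\ref{thm:middle}]
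Besides $e_1$, the entry $w_{IJ}$ involves at most $2p$ vectors of the frame. Since
$e_I=\pm*(e_1\wedge e_{Z\setminus I})$, it can also be written with at most
$2(n-1-p)$ of them. So it comes from a function on $F_{2q+1}X$, where
$q=\min(p,n-1-p)$, and it is constant. (In Theorem~\ref{thm:middle}, $2q+1=n$.)

Permuting $e_2,\dots,e_n$, and reversing one of them if the orientation requires it,
shows that all diagonal entries agree. After subtracting a multiple of $P$ we have
$\tr w=0$, so they all vanish.

Let $I\ne J$. If the symmetric difference $I\triangle J$ is not all of $Z$, flip one
vector with index in it and one with index in its complement in $Z$. This changes the
sign of $w_{IJ}$, so $w_{IJ}=0$. Otherwise $J=Z\setminus I$, which happens only if
$2p=n-1$. In that case $e_J$ is a multiple of $\tau e_I$ and $w\tau=\pm w$, so
$w_{IJ}$ is a multiple of $w_{II}=0$. Hence $w=0$.
\end{proof}

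To save one vector in part (b) we quote a result from linear algebra. For $1\le r<m$,
an \emph{$r$-fold cross product} on $\R^m$ is an alternating $r$-linear map to $\R^m$
whose value is orthogonal to its arguments, and has length one on orthonormal
arguments. Such a product exists only if $r=m-1$, or $r=1$ and $m$ is even, or
$(r,m)$ is $(2,7)$ or $(3,8)$ \cite{BG67}.

\begin{proof}[Proof of Theorem~\ref{thm:forms}(b)]
If $p\ge n/2$, then $2q+1<2\min(p,n-p)$ and part (a) applies. So let $2p<n-1$, and
let the $2p$-frame flow be ergodic. The entries with $I\cap J\ne\emptyset$ come from
functions on $F_{2p}X$. The preceding proof shows that they vanish once a multiple of
$P$ has been subtracted. By continuity along the fibres, for almost every $\xi$ they
vanish for all frames over $\xi$. The multilinear form
\begin{gather*}
 \Omega_\xi(v_1,\dots,v_{2p})=\langle v_1\wedge\dots\wedge v_p,\;
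 w(\xi)\,v_{p+1}\wedge\dots\wedge v_{2p}\rangle
\end{gather*}
on the real space $\xi^\perp$ therefore vanishes when $v_1=v_{p+1}$, as one sees in a
frame with $e_2$ parallel to $v_1$. Hence it is alternating.

Let $\Omega'$ be its real or imaginary part. The norm of the linear form
$\Omega'_{e_1}(e_2,\dots,e_{2p},\cdot\,)$ is an invariant function on $F_{2p}X$, so
it is a constant $\kappa$. If $\kappa\ne0$, then for almost every $\xi$ the form
$\Omega'_\xi/\kappa$ defines a $(2p-1)$-fold cross product on
$\xi^\perp\cong\R^{n-1}$. Since $2p<n-1$, this forces $p=1$ with $n$ odd, or
$(p,n)=(2,9)$. Both are excluded. So $\Omega=0$ and $w=0$.
\end{proof}

\noindent{\bf Remark.}
Step 1 of the proof of \cite[Theorem 5.1]{JS07} requires every endomorphism of
$\Lambda^p_\C T_x^*X$ to be a combination of words in exterior and interior
multiplications by the vectors of $2\min(p,n-p)$-frames over $\xi$. However, the
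first vector of such a frame is $\xi$ itself. For $p=1$ a single normal vector $v$
remains, and every such word, compressed to $\xi^\perp$, is a combination of the
identity and the projection onto $v$. Skew-symmetric endomorphisms are never reached,
so an invariant complex structure on $\xi^\perp$ is not ruled out. The proof above
shows that invariant cross products of this kind are the only obstacle. We do not
know whether Theorem 1.2 of \cite{JS07} holds as printed in the two excluded cases.

\appendix
\section{Subsequences of density one}\label{app}

We recall the standard deduction of the subsequence from \eqref{qe}. Let
$A\in\Psi^0$ and $M>\sup\|\sigma_A\|$. Then $M^2-A^*A-B^*B$ is compact for any
$B\in\Psi^0$ with symbol $(M^2-\sigma_A^*\sigma_A)^{1/2}$. Consequently
\begin{gather}\label{sup}
 \limsup_{j\to\infty}\|A\phi_j\|\le\sup\|\sigma_A\| .
\end{gather}
Choose $A_1,A_2,\ldots\in\Psi^0$ whose symbols are uniformly dense in $\cS$, and put
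\begin{gather*}
 d_j=\sum_{m\ge1}2^{-m}\min\big(1,|\langle\phi_j,A_m\phi_j\rangle
 -\omega(\sigma_{A_m})|\big).
\end{gather*}
By \eqref{qe} the Ces\`aro means of $d_j$ tend to zero. A bounded nonnegative
sequence with this property tends to zero along a subsequence of density one
(Koopman and von Neumann, see \cite[Ch.~2, Lemma 6.2]{Pet83}). Along this subsequence
$\langle\phi_j,A\phi_j\rangle\to\omega(\sigma_A)$ holds for each $A=A_m$. Applying
\eqref{sup} to $A-A_m$ extends it to all $A\in\Psi^0$.

\begin{thebibliography}{CHT18}

\bibitem[BoG04]{BoG04} J.~Bolte and R.~Glaser.
A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators.
\emph{Comm. Math. Phys.} {\bf 247} (2004), 391--419.

\bibitem[BrG80]{BrG80} M.~Brin and M.~Gromov.
On the ergodicity of frame flows.
\emph{Invent. Math.} {\bf 60} (1980), 1--7.

\bibitem[BG67]{BG67} R.~B. Brown and A.~Gray.
Vector cross products.
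\emph{Comment. Math. Helv.} {\bf 42} (1967), 222--236.

\bibitem[BO06]{BO06} U.~Bunke and M.~Olbrich.
On quantum ergodicity for vector bundles.
\emph{Acta Appl. Math.} {\bf 90} (2006), 19--41.

\bibitem[CV85]{CV85} Y.~Colin de Verdi\`ere.
Ergodicit\'e et fonctions propres du laplacien.
\emph{Comm. Math. Phys.} {\bf 102} (1985), 497--502.

\bibitem[CHT18]{CHT18} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat.
Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum
limits in the 3-dimensional contact case.
\emph{Duke Math. J.} {\bf 167} (2018), 109--174.

\bibitem[G\'er91]{Ger91} P.~G\'erard.
Microlocal defect measures.
\emph{Comm. Partial Differential Equations} {\bf 16} (1991), 1761--1794.

\bibitem[H\"or85]{Hor85} L.~H\"ormander.
\emph{The analysis of linear partial differential operators III}.
Springer, Berlin, 1985.

\bibitem[JS07]{JS07} D.~Jakobson and A.~Strohmaier.
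High energy limits of Laplace-type and Dirac-type eigenfunctions and frame flows.
\emph{Comm. Math. Phys.} {\bf 270} (2007), 813--833. Numbering as in
arXiv:math/0607616.

\bibitem[JSZ08]{JSZ08} D.~Jakobson, A.~Strohmaier and S.~Zelditch.
On the spectrum of geometric operators on K\"ahler manifolds.
\emph{J. Mod. Dyn.} {\bf 2} (2008), 701--718.

\bibitem[Kr\"o92]{Kro92} P.~Kr\"oger.
Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space.
\emph{J. Funct. Anal.} {\bf 106} (1992), 353--357.

\bibitem[LM89]{LM89} H.~B. Lawson and M.-L. Michelsohn.
\emph{Spin geometry}. Princeton University Press, 1989.

\bibitem[Pet83]{Pet83} K.~Petersen.
\emph{Ergodic theory}. Cambridge University Press, 1983.

\bibitem[See67]{See67} R.~T. Seeley.
Complex powers of an elliptic operator.
In \emph{Singular Integrals}, Proc. Sympos. Pure Math. {\bf 10}, 288--307.
Amer. Math. Soc., 1967.

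\bibitem[Shn74]{Shn74} A.~I. Shnirelman.
Ergodic properties of eigenfunctions.
\emph{Uspehi Mat. Nauk} {\bf 29} (1974), 181--182.

\bibitem[Str11]{Str11} A.~Strohmaier.
Geometry of the high energy limit of differential operators on vector bundles.
arXiv:1109.2104.

\bibitem[Zel87]{Zel87} S.~Zelditch.
Uniform distribution of eigenfunctions on compact hyperbolic surfaces.
\emph{Duke Math. J.} {\bf 55} (1987), 919--941.

\bibitem[Zel96]{Zel96} S.~Zelditch.
Quantum ergodicity of $C^*$ dynamical systems.
\emph{Comm. Math. Phys.} {\bf 177} (1996), 507--528.

\end{thebibliography}
\end{document}
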